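\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\C{\mathcal{C}}
\def\SS{\mathcal{S}}
\def\D{\mathsf{D}}
\def\Db{\mathsf{D^b}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\Spec{\operatorname{\mathsf{Spec}}}
\def\Sing{\operatorname{\mathsf{Sing}}}
\def\Thick{\operatorname{\mathsf{Th}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\res{\operatorname{\mathsf{res}}}
\def\pd{\operatorname{\mathsf{pd}}}
\def\Gdim{\operatorname{\mathsf{Gdim}}}
\def\depth{\operatorname{\mathsf{depth}}}
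\def\edim{\operatorname{\mathsf{edim}}}
\def\grade{\operatorname{\mathsf{grade}}}
\def\height{\operatorname{\mathsf{ht}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\cone{\operatorname{\mathsf{cone}}}
\def\IG{\operatorname{\mathsf{IG}}}
\def\IPD{\operatorname{\mathsf{IPD}}}
\def\Bad{\operatorname{\mathsf{Bad}}}
\def\H{\mathsf{H}}
\def\lt{\otimes^{\mathbf{L}}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\syz{\mathsf{\Omega}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\PP{\mathfrak{P}}

\begin{document}
\title[Resolving subcategories and consistent functions]{Classification of resolving subcategories over virtually dominant rings and in codepth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all resolving subcategories of finitely generated modules over a CM-excellent ring whose local rings deform to dominant ones. The parameters are a thick subcategory of the singularity category and a function on the spectrum satisfying three explicit inequalities. We prove that every local ring of codepth at most three has such a deformation; in codepth four the classification fails. We also show that the two parameters determine resolving subcategories locally if and only if a depth criterion for the vanishing of Tor holds.
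\end{abstract}
\maketitle

\section{Introduction}

In this paper $R$ stands for a commutative noetherian ring, possibly of infinite Krull dimension. Modules are finitely generated, except that a \emph{big} module is one on which no finiteness condition is imposed. We write $\mod R$ for the category of $R$-modules and $\Db(R)$ for its bounded derived category. A full subcategory of $\mod R$ is \emph{resolving} if the projective modules belong to it and it is stable under direct summands, extensions and syzygies. Our aim is to classify all resolving subcategories for a class of rings that includes every excellent ring whose local rings have codepth at most three. Here the \emph{codepth} of a local ring is its embedding dimension minus its depth.

The starting point is the work of Dao and Takahashi \cite{DT}. They call a function $f:\Spec R\to\N$ \emph{grade consistent} if it preserves order and $f(\p)\le\grade\p$ for all $\p$. They show that these functions parametrize the resolving subcategories of modules of finite projective dimension (see also \cite{APST}). Over a Cohen--Macaulay ring the same functions parametrize the dominant resolving subcategories, which are those containing a syzygy of every module. Together with results on thick subcategories, in particular Stevenson's \cite{St}, this gives all resolving subcategories when $R$ is locally a hypersurface, or is a regular ring modulo a regular sequence. Sanders \cite{Sa} found further families parametrized by grade consistent functions. Takahashi treated dominant resolving subcategories beyond the Cohen--Macaulay case \cite{T21}, and carried the classification for complete intersections over to derived categories \cite{T25}.

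A second line of work concerns rings with few thick subcategories. Following Takahashi \cite{T23}, a local ring $(Q,\n,k)$ is \emph{dominant} if $k\in\thick(Q\oplus M)$ for every $Q$-module $M$ of infinite projective dimension. Many examples are given in \cite{T23,KT}. Recently Kobayashi and Mifune \cite{KM} proved that Golod rings are dominant, and Kimura \cite{Ki} did the same for equicharacteristic Gorenstein rings with $\n^3=0$ that are not complete intersections.

These results do not describe all resolving subcategories over a general ring of codepth three, even a Gorenstein one. To do so we enlarge both the class of rings and the class of functions.

\begin{dfn}
A \emph{deformation} of a local ring $R$ is a local ring $Q$ with a surjection onto the completion $\widehat R$ whose kernel is generated by a $Q$-regular sequence, possibly empty. We call $R$ \emph{virtually dominant} if it has a dominant deformation.
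\end{dfn}

Complete intersections are virtually dominant, and so are quotients of Golod rings by regular sequences.

Let $\Thick(R)$ be the set of thick subcategories of $\Db(R)$ containing $R$. These correspond to the thick subcategories of the singularity category of $R$. For $\T\in\Thick(R)$, let $\IG(\T)$ be the set of primes $\q$ such that $M_\q$ has infinite G-dimension for some module $M\in\T$.

\begin{dfn}\label{cons}
A function $f:\Spec R\to\N$ is \emph{$\T$-consistent} if the following hold for all primes $\p\subseteq\q$.
\begin{enumerate}[(C1)]
\item $f(\p)\le\depth R_\p$.
\item $f(\p)\le f(\q)$ if $\q\notin\IG(\T)$.
\item $\depth R_\q-f(\q)\le\depth R_\p-f(\p)+\height(\q/\p)$.
\end{enumerate}
\end{dfn}

If $R$ is Cohen--Macaulay or $\IG(\T)=\emptyset$, these are exactly the grade consistent functions. In general they need not preserve order (Example \ref{planes}). For a complex $X$, a resolving subcategory $\X$ and a pair $(\T,f)$ we put
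\begin{gather*}
\delta_\p(X)=\depth R_\p-\depth X_\p,\qquad \phi(\X)(\p)=\max_{X\in\X}\delta_\p(X),\qquad \Phi(\X)=(\thick\X,\phi(\X)),\\
\Psi(\T,f)=\{\,M\in\T\cap\mod R\mid\delta_\p(M)\le f(\p)\text{ for all }\p\in\Spec R\,\}.
\end{gather*}

Recall from \cite{Ce} that $R$ is \emph{CM-excellent} if it is universally catenary, its local rings have Cohen--Macaulay formal fibers, and each $\Spec R/\p$ has a nonempty Cohen--Macaulay open subset. Excellent rings and quotients of Cohen--Macaulay rings are CM-excellent. Our main result is the following.

\begin{thm}\label{main}
Let $R$ be a CM-excellent ring such that $R_\p$ is virtually dominant for every prime $\p$. Then $\Phi$ and $\Psi$ are mutually inverse bijections
$$
\left\{\begin{matrix}\text{Resolving subcategories}\\ \text{of $\mod R$}\end{matrix}\right\}
\ \underset{\Psi}{\overset{\Phi}{\rightleftarrows}}\
\left\{\begin{matrix}\text{Pairs $(\T,f)$ with $\T\in\Thick(R)$}\\ \text{and $f$ a $\T$-consistent function}\end{matrix}\right\}.
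$$
\end{thm}

We deduce this from Theorem \ref{fixed}, which treats one $\T$ at a time and also contains both function-theoretic classifications of \cite{DT}; see Remark \ref{old}. The next theorem supplies rings to which Theorem \ref{main} applies.

\begin{thm}\label{three}
Let $R$ be a local ring of codepth at most three. Then at least one of the following holds.
\begin{enumerate}[\rm(1)]
\item $R$ is dominant.
\item $R$ is a complete intersection.
\item $\widehat R\cong Q/(z)$, where $(Q,\n)$ is a dominant local ring of codepth two and $z\in\n^2$ is $Q$-regular.
\end{enumerate}
In particular, $R$ is virtually dominant. If $R$ is Gorenstein and is not a complete intersection, then it is dominant.
\end{thm}

Thus Theorem \ref{main} holds for $R=S/I$ whenever $S$ is regular and $\pd_SR\le3$. No Cohen--Macaulay hypothesis and no assumption on the residue fields is needed. The bound three is optimal (Example \ref{sharp}).

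When the local rings themselves are dominant, the answer can be given in terms of $\Spec R$ alone. Let $\IPD(\X)$ be the set of primes at which some object of $\X$ has infinite projective dimension.

\begin{cor}\label{locdom}
Let $R$ be a CM-excellent ring such that $R_\p$ is dominant for every $\p$. Then $\X\mapsto(\IPD(\X),\phi(\X))$ is a bijection from the resolving subcategories of $\mod R$ to the pairs $(W,f)$ of the following form: $W$ is a specialization closed subset of $\Sing R$, and $f:\Spec R\to\N$ satisfies {\rm(C1)}, {\rm(C3)}, and $f(\p)\le f(\q)$ whenever $\p\subseteq\q\notin W$.
\end{cor}

\begin{rem}
The set $\Thick(R)$ is known for locally dominant rings \cite{T23} and for regular rings modulo regular sequences \cite{St}. We do not determine it for the rings in Theorem \ref{three}(3); there it remains a parameter of the classification.
\end{rem}

Finally we determine how far a classification by $\Phi$ can reach. For a module $M$ and a big module $L$, consider the statement
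\begin{equation}\tag{J}
\Tor^R_{>0}(M,L)=0\quad\Longleftrightarrow\quad\delta_\p(M)\le\depth L_\p\ \text{ for all }\p\in\Spec R.
\end{equation}
This is a form of Jorgensen's generalized Auslander--Buchsbaum formula \cite{J}.

\begin{thm}\label{crit}
The following are equivalent for a commutative noetherian ring $R$.
\begin{enumerate}[\rm(1)]
\item For every prime $\p$, the map $\Phi$ is injective on the resolving subcategories of $\mod R_\p$.
\item {\rm(J)} holds for every module $M$ and every big module $L$ with $\Tor^R_{\gg0}(M,L)=0$.
\end{enumerate}
Under these conditions $\Phi$ is injective on the resolving subcategories of $\mod R$.
\end{thm}

Here is an outline of the proofs. In Section \ref{tor} we prove the injectivity of $\Phi$ by testing a resolving subcategory against big modules. This rests on a theorem of Angeleri H\"ugel and Trlifaj \cite{AT}; Tor-orthogonal classes are used in a similar spirit, for finite homological dimension, in \cite{APST,HHL}.

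In Section \ref{real} we construct complexes with prescribed depths by removing local cohomology one prime at a time. The model is the construction of coherent perverse t-structures \cite{ArB}, and (C3) is the weak Cousin condition of \cite{AJS}, studied over CM-excellent rings in \cite{TF}. The new difficulty is that the complex has to stay in $\T$, which need not contain any residue field.

Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{crit}, and Section \ref{exa} gives examples. In Section \ref{cod} we prove Theorem \ref{three} by passing to the Koszul homology algebra, as is done for vanishing of Tor in \cite{AINS1,AINS2}. The Gorenstein case uses a two-sided recurrence for Betti numbers, an idea that appears in \cite{Ki} for ordinary modules over algebras with radical cube zero.

\begin{conv}
Complexes are indexed homologically, and $\sup X=\sup\{i\mid\H_i(X)\ne0\}$. A complex is \emph{bounded} if its homology is bounded. Thick closures are taken in derived categories, and $\res M$ is the smallest resolving subcategory containing $M$. If $(R,\m)$ is local and $K$ is the Koszul complex on $e$ generators of $\m$, then
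$$
\depth X=e-\sup(K\otimes_RX)=\inf\{i\mid\H^i_\m(X)\ne0\}
$$
for every complex $X$ of big modules; see \cite{FI,Iy}. This number is unchanged by extension of scalars to $\widehat R$ and by restriction along a surjection of local rings. It may be $\infty$.
\end{conv}

\section{Depth and vanishing of Tor}\label{tor}

The goal of this section is to show that, under a local hypothesis on $\thick\X$, a resolving subcategory $\X$ can be recovered from $\Phi(\X)$. We use three standard facts.
\begin{enumerate}[(D1)]
\item One has $\delta_\p(X[1])=\delta_\p(X)+1$. An exact triangle $X\to Y\to Z\to X[1]$ gives $\delta_\p(Y)\le\max\{\delta_\p(X),\delta_\p(Z)\}$.
\item Let $X$ be a nonzero bounded complex of big modules and $s=\sup X$. Then $\depth X_\p\ge-s$, with equality if $\p$ is associated to $\H_s(X)$; see \cite[\S2]{Iy}.
\item For a module $M$ the numbers $\delta_\p(M)$ are bounded above \cite[Theorem 1.1]{AIL}. Hence for $n\gg0$ one has $\delta_\p(\syz^nM)\le0$ for all $\p$.
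\end{enumerate}

\begin{lem}\label{trunc}
Let $X\in\Db(R)$ with $\sup X\le0$. There is an exact triangle $P\to X\to X^\circ\to P[1]$, where $X^\circ$ is a module and $P$ is a finite complex of projective modules concentrated in negative degrees. For every $\p$ one has $\delta_\p(X^\circ)\le\max\{\delta_\p(X),0\}$, and $\delta_\p(X^\circ)=\delta_\p(X)$ if $\delta_\p(X)\ge0$.
\end{lem}

\begin{proof}
Let $P$ be the part in negative degrees of a projective resolution of $X$. The quotient has homology only in degree zero. Since $\delta_\p(P)\le-1$, the rest follows from (D1).
\end{proof}

In particular, every $\T\in\Thick(R)$ is generated by the modules in it. Together with (D1) and (D3) this shows that, for every $f:\Spec R\to\N$,
\begin{equation}\label{psi}
\Psi(\T,f)\text{ is resolving and }\thick\Psi(\T,f)=\T.
\end{equation}
It follows that $\phi(\res M)(\p)=\max\{\delta_\p(M),0\}$ for every module $M$.

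The next lemma is a variant of the Auslander--Buchsbaum formula for complexes \cite{FI,Iy}.

\begin{lem}\label{AB}
Let $(R,\m,k)$ be local, and let $X,Y$ be bounded complexes of big modules with $n=\sup(k\lt_RX)<\infty$. Then
$$
\depth(X\lt_RY)=\depth Y-n=\depth X+\depth Y-\depth R.
$$
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on generators of $\m$. The complex $Z=K\otimes_RY$ is bounded and its homology is killed by $\m$. We may assume that it is not acyclic; put $s=\sup Z$. If $\H_i(Z)\ne0$, then $\H_i(Z)[i]\lt_RX$ is a nonempty direct sum of copies of $(k\lt_RX)[i]$, so its supremum is $i+n$. The triangle $\H_s(Z)[s]\to Z\to\tau_{<s}Z$ and induction on the amplitude give $\sup(Z\lt_RX)=s+n$. This is the first equality. Its case $Y=R$ yields the second.
\end{proof}

We need the cohomology operators of Eisenbud \cite{Ei} in the following form.

\begin{lem}\label{oper}
Let $Q$ be a local ring and $S=Q/(x_1,\dots,x_c)$, where $x_1,\dots,x_c$ is a regular sequence. There are exact functors $\Theta_1,\dots,\Theta_c$ on $\D(S)$ and exact triangles
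$$
X[1]\to\Theta_iX\to X\xrightarrow{\chi_i}X[2],
$$
with $\chi_i$ natural in $X$, such that $\Theta_c\cdots\Theta_1X\cong S\lt_QX$.
\end{lem}

\begin{proof}
Let $A=Q\langle\xi_1,\dots,\xi_c\mid\partial\xi_i=x_i\rangle$ be the Koszul DG algebra, and identify $\D(S)$ with $\D(A)$. Let $A_i$ be the DG subalgebra generated by the $\xi_j$ with $j\ne i$, and set $\Theta_iX=A\otimes_{A_i}X$. This functor preserves quasi-isomorphisms. The kernel of the multiplication map $\Theta_iX\to X$ consists of the elements $\xi_i\otimes x-1\otimes\xi_ix$, and is naturally isomorphic to $X[1]$. Finally, $\Theta_iX=Q\langle\xi_i\rangle\otimes_QX$, where $\xi_i$ acts on the first factor and the other variables act on the second. Hence $\Theta_c\cdots\Theta_1X\cong A\otimes_QX$.
\end{proof}

\begin{dfn}\label{adm}
Let $\T\in\Thick(R)$, let $\p$ be a prime, and let $S$ be the completion of $R_\p$. For a deformation $Q$ of $R_\p$, denote by $\T_Q$ the thick subcategory of $\Db(Q)$ generated by $Q$ and the complexes $X_S=X\otimes_RS$ with $X\in\T$. We say that $\T$ is \emph{admissible at $\p$} if, for some $Q$, the category $\T_Q$ either consists of perfect complexes or contains the residue field. We call $\T$ \emph{admissible} if this holds at every prime.
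\end{dfn}

\begin{prop}\label{formula}
Let $\T\in\Thick(R)$ be admissible. Let $L$ be a big module such that $X\lt_RL$ is bounded for each $X\in\T$. Then {\rm(J)} holds for $L$ and every module $M\in\T$.
\end{prop}

\begin{proof}
Fix $\p$, and take $S=Q/(x_1,\dots,x_c)$ as in Definition \ref{adm}. Suppose that $Y\in\D(S)$ is such that $Y\lt_SL_S$ is bounded. The triangle of Lemma \ref{oper} shows that $\Theta_iY\lt_SL_S$ is bounded. Tensoring that triangle with $L_S$ and a Koszul complex and looking at the top homology, we see that
$$
\depth(\Theta_iY\lt_SL_S)=\depth(Y\lt_SL_S)-1.
$$
Consequently, for every $X\in\T$ the complex $X_S\lt_QL_S\cong(S\lt_QX_S)\lt_SL_S$ is bounded, and its depth is $\depth(X\lt_RL)_\p-c$.

Let $k$ be the residue field of $Q$. Either $M_S$ is perfect over $Q$, or $k\in\T_Q$. In the latter case $k\lt_QL_S$ is bounded, by the previous paragraph. In both cases Lemma \ref{AB} applies over $Q$ to $M_S$ and $L_S$, in one order or the other. As $\depth Q=\depth R_\p+c$, we obtain
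$$
\depth(M\lt_RL)_\p=\depth L_\p-\delta_\p(M).
$$
By (D2), the bounded complex $M\lt_RL$ has no homology in positive degrees if and only if the left side is nonnegative for every $\p$.
\end{proof}

For a resolving subcategory $\X$, let $\X^\top$ be the class of big modules $L$ with $\Tor^R_{>0}(X,L)=0$ for all $X\in\X$. As $\X$ is closed under syzygies, it is enough here to require the vanishing of $\Tor_1$. By \cite[Theorem 2.3]{AT}, a big module $M$ with $\Tor_1^R(M,L)=0$ for all $L\in\X^\top$ is a direct limit of modules in $\X$. If $M$ is finitely generated, its identity map then factors through a module in $\X$, and so $M\in\X$.

\begin{prop}\label{det}
Let $\X$ be a resolving subcategory. Suppose that {\rm(J)} holds for all modules $M\in\thick\X$ and all $L\in\X^\top$. Then $\X=\Psi\Phi(\X)$. This is the case if $\thick\X$ is admissible.
\end{prop}

\begin{proof}
Clearly $\X\subseteq\Psi\Phi(\X)$. Let $M\in\Psi\Phi(\X)$ and $L\in\X^\top$. Applying (J) to the modules in $\X$, we get $\phi(\X)(\p)\le\depth L_\p$ for all $\p$. Hence $\delta_\p(M)\le\depth L_\p$ for all $\p$, and (J) gives $\Tor^R_{>0}(M,L)=0$. Therefore $M\in\X$. The last assertion follows from Proposition \ref{formula}, because $X\lt_RL$ is bounded for all $X\in\thick\X$ and $L\in\X^\top$.
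\end{proof}

\section{Complexes with prescribed depths}\label{real}

In this section $R$ is CM-excellent. We fix $\T\in\Thick(R)$ and a function $g:\Spec R\to\N$ such that $g(\q)\le g(\p)+\height(\q/\p)$ whenever $\p\subseteq\q$. For $X\in\Db(R)$ we set
$$
\Bad(X)=\{\,\p\in\Spec R\mid\depth X_\p<g(\p)\,\}.
$$
We shall show how to shrink this set without leaving $\T$. The first lemma contains a version of Grothendieck's finiteness theorem.

\begin{lem}\label{finite}
Let $X\in\Db(R)$, and let $\q$ be a minimal element of the closure of $\Bad(X)$.
\begin{enumerate}[\rm(1)]
\item The prime $\q$ belongs to $\Bad(X)$.
\item The $R_\q$-module $\H^i_{\q R_\q}(X_\q)$ has finite length for all $i<g(\q)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\q\notin\Bad(X)$. Let $K$ be the Koszul complex on $e$ generators of $\q$, and put $Z=K\otimes_RX$. There is a nonempty open subset $U$ of $V(\q)$ on which $R/\q$ is Cohen--Macaulay and all the $R/\q$-modules $\H_i(Z)$ are free. Let $\q'\in U$. Then $\sup Z_{\q'}=\sup Z_\q=e-\depth X_\q$. Lemma \ref{AB} and (D1) give
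$$
\depth X_{\q'}-e=\depth Z_{\q'}\ge\height(\q'/\q)-\sup Z_{\q'}.
$$
Thus $\depth X_{\q'}\ge\depth X_\q+\height(\q'/\q)\ge g(\q')$, and $U$ misses $\Bad(X)$. This is impossible, since $V(\q)$ is an irreducible component of the closure of $\Bad(X)$.

(2) Let $S$ be the completion of $R_\q$, and let $\PP$ be a nonmaximal prime of $S$. It lies over a prime $\p\subsetneq\q$, and $\p\notin\Bad(X)$. The formal fibers being Cohen--Macaulay, the formula for depth under flat base change \cite[\S2]{Iy} reads
$$
\depth(X_S)_\PP=\depth X_\p+\height(\PP/\p S).
$$
The ring $S/\p S$ is equidimensional by \cite[Theorem 31.7]{Ma}, so $\height(\PP/\p S)+\dim S/\PP=\height(\q/\p)$. Therefore $\depth(X_S)_\PP+\dim S/\PP\ge g(\q)$.

Write $S$ as a quotient of a regular local ring $P$ of dimension $n$. By local duality, $\H^i_{\q R_\q}(X_\q)$ is Matlis dual to the finitely generated $S$-module $\Ext_P^{n-i}(X_S,P)$. The localization of this module at $\PP$ is dual to $\H^{i-\dim S/\PP}_{\PP S_\PP}((X_S)_\PP)$, which vanishes for $i<g(\q)$. The assertion follows.
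\end{proof}

The next lemma lifts complexes of finite length to $\T$. The treatment of direct summands in its proof is the one familiar from \cite{Th}.

\begin{lem}\label{lift}
Let $\q$ be a prime and $S$ the completion of $R_\q$. Let $N\in\Db(R_\q)$ have homology of finite length, and assume that $N_S\in\thick\{X_S\mid X\in\T\}$. Then for every odd $j>0$ there is $A\in\T$, supported in $V(\q)$, such that $A_\q\cong N\oplus N[-j]$.
\end{lem}

\begin{proof}
Let $\U$ consist of the objects of $\Db(R_\q)$ isomorphic to $A_\q$ for some $A\in\T$ supported in $V(\q)$. Since $\Hom$ in $\Db(R)$ commutes with localization, $\U$ is a triangulated subcategory.

Choose powers of generators of $\q$ that annihilate the identity morphism of $N$, and let $K$ be the Koszul complex on them. Then $N$ is a direct summand of $K\otimes_RN$. The exact functor $K\otimes_R-:\D(S)\to\D(R_\q)$ sends $N_S$ to $K\otimes_RN$. For $X\in\T$ it sends $X_S$ to $(K\otimes_RX)_\q\in\U$. Hence $N\in\thick\U$, that is, $N\oplus N'\in\U$ for some $N'$.

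The fiber of the endomorphism $0\oplus1$ of $N\oplus N'$ is $N\oplus N[-1]$, which settles the case $j=1$. Suppose $N\oplus N[-j]\in\U$. Consider the morphism $N\oplus N[-j]\to(N\oplus N[-1])[-j]$ whose only nonzero component is the identity of $N[-j]$. Its fiber is $N\oplus N[-j-2]$, and we conclude by induction.
\end{proof}

We can now prove the main result of this section.

\begin{prop}\label{repair}
Let $X\in\T$, and let $\q$ be a minimal element of the closure of $\Bad(X)$. Assume that $\q\in\IG(\T)$ and that $\T$ is admissible at $\q$. Then there is $X'\in\T$ such that $\q\notin\Bad(X')$ and $\delta_\p(X')=\delta_\p(X)$ for all $\p\notin V(\q)$.
\end{prop}

\begin{proof}
Take $S=Q/(x_1,\dots,x_c)$ as in Definition \ref{adm}. An $R_\q$-module whose completion has finite projective dimension over $Q$ has finite G-dimension \cite[Theorem 1.4]{AGP}. Since $\q\in\IG(\T)$, the category $\T_Q$ must therefore contain the residue field.

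For $0\le i\le c$ we construct $X_i\in\T$, a complex $N_i\in\Db(R_\q)$ with homology of finite length, and a morphism $\iota_i:N_i\to(X_i)_\q$, with the following properties:
\begin{enumerate}[(a)]
\item $\delta_\p(X_i)=\delta_\p(X)$ for all $\p$;
\item $Y_i=\cone\iota_i$ has depth at least $g(\q)$;
\item $(N_i)_S\cong\Theta_i\cdots\Theta_1(N_0)_S[-i]$.
\end{enumerate}
Put $X_0=X$. Let $N_0$ be the soft truncation of $\mathbf{R}\Gamma_{\q R_\q}(X_\q)$ to cohomological degrees less than $g(\q)$, and let $\iota_0$ be the natural morphism. The homology of $N_0$ has finite length by Lemma \ref{finite}(2), and (b) holds by construction.

Let $i\ge1$, and write $N=N_{i-1}$, $Z=X_{i-1}$ and $\iota=\iota_{i-1}$. The $R_\q$-module $\Hom(N,N[2])$ has finite length, so it equals $\Hom(N_S,N_S[2])$. Thus the operator $\chi_i$ on $N_S$ is induced by a morphism $\chi:N\to N[2]$. Consider the map
$$
\Hom(Z_\q,Z_\q[2])\to\Hom(N,Z_\q[2]),\qquad\eta\mapsto\eta\circ\iota.
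$$
By the naturality of $\chi_i$, the element $\iota[2]\circ\chi$ lies in its image after tensoring with $S$. By faithful flatness it already lies in the image. So $\iota[2]\circ\chi=\eta\circ\iota$, where $\eta=\eta_0/a$ for some $\eta_0:Z\to Z[2]$ in $\Db(R)$ and some $a\in R\setminus\q$. Set
$$
X_i=(\cone\eta_0)[-2],\qquad N_i=(\cone\chi)[-2].
$$
Then (c) holds. The triangle $Z[-2]\to Z\to X_i\to Z[-1]$ shows that $X_i\in\T$, and gives (a) by (D1). The $3\times3$ lemma yields a morphism $\iota_i$ whose cone lies in a triangle $Y_{i-1}[-2]\to Y_{i-1}\to Y_i\to Y_{i-1}[-1]$. This gives (b).

By (c) and Lemma \ref{oper} we have $(N_c)_S\cong S\lt_Q(N_0)_S[-c]$. The complex $(N_0)_S$ has homology of finite length, so it belongs to $\T_Q$. The functor $S\lt_Q-$ sends $Q$ to $S$, and for $Z\in\T$ it sends $Z_S$ into $\thick Z_S$, again by Lemma \ref{oper}. Hence Lemma \ref{lift} applies to $N_c$.

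Choose an odd $j>0$ with $\depth N_c[1-j]\ge g(\q)$, and take $A\in\T$ supported in $V(\q)$ with $A_\q\cong N_c\oplus N_c[-j]$. There is a morphism $A\to X_c$ whose localization at $\q$ is a unit multiple of $(\iota_c,0)$. Its cone $X'$ belongs to $\T$, agrees with $X_c$ outside $V(\q)$, and satisfies $X'_\q\cong Y_c\oplus N_c[1-j]$. Now (a) and (b) finish the proof.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{crit}}\label{proofs}

We first combine the two preceding sections to classify the resolving subcategories with a given thick closure.

\begin{thm}\label{fixed}
Let $\T\in\Thick(R)$ be admissible. Assume that $R$ is CM-excellent or that $\IG(\T)=\emptyset$. Then there are mutually inverse bijections
$$
\left\{\begin{matrix}\text{Resolving subcategories $\X$}\\ \text{with $\thick\X=\T$}\end{matrix}\right\}
\ \underset{\Psi(\T,-)}{\overset{\phi}{\rightleftarrows}}\
\left\{\begin{matrix}\text{$\T$-consistent functions}\\ \text{on $\Spec R$}\end{matrix}\right\}.
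$$
\end{thm}

\begin{proof}
Let $\X$ be resolving with $\thick\X=\T$. Since $R\in\X$, the function $\phi(\X)$ takes values in $\N$, and it clearly satisfies (C1). Let $\p\subseteq\q$ and $M\in\X$. Bass's inequality $\depth M_\q\le\depth M_\p+\height(\q/\p)$ gives (C3). If $\q\notin\IG(\T)$ and $M_\p\ne0$, then the Auslander--Bridger formula \cite{AB} gives
$$
\delta_\p(M)=\Gdim M_\p\le\Gdim M_\q=\delta_\q(M),
$$
whence (C2). Moreover $\Psi(\T,\phi(\X))=\X$ by Proposition \ref{det}.

Let $f$ be $\T$-consistent and fix a prime $\p$. In view of \eqref{psi}, it remains to find $M\in\Psi(\T,f)$ with $\delta_\p(M)=f(\p)$. Put $g(\q)=\depth R_\q-f(\q)$, so that $\Bad(X)=\{\q\mid\delta_\q(X)>f(\q)\}$. By (C1) and (C3), the function $g$ is of the kind considered in Section \ref{real}. The set $Z=(V(\p)\cap\IG(\T))\setminus\{\p\}$ is specialization closed. Consider the complexes $X$ such that
\begin{equation}\label{inv}
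X\in\T,\qquad\delta_\p(X)=f(\p),\qquad\Bad(X)\subseteq Z.
\end{equation}
Let $K$ be the Koszul complex on $e$ generators of $\p$. Then $\delta_\q(K[f(\p)-e])$ equals $f(\p)$ for $\q\in V(\p)$ and $-\infty$ otherwise. By (C2), the complex $K[f(\p)-e]$ satisfies \eqref{inv}.

Choose $X$ satisfying \eqref{inv} for which the closure of $\Bad(X)$ is minimal. We claim that $\Bad(X)=\emptyset$. This is clear if $\IG(\T)=\emptyset$, so let $R$ be CM-excellent and suppose that the closure has a minimal element $\q$. Then $\q\in Z$ by Lemma \ref{finite}(1). Proposition \ref{repair} provides $X'\in\T$ with $\delta_\p(X')=f(\p)$ and
$$
\Bad(X')\subseteq(\Bad(X)\cup V(\q))\setminus\{\q\}.
$$
Thus $X'$ satisfies \eqref{inv}, and the closure of $\Bad(X')$ is contained in that of $\Bad(X)$. It does not contain $\q$, for otherwise $\q$ would be minimal in it and would lie in $\Bad(X')$ by Lemma \ref{finite}(1). This contradicts the choice of $X$ and proves the claim.

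Now $\depth X_\q\ge g(\q)\ge0$ for all $\q$, so $\sup X\le0$ by (D2). By Lemma \ref{trunc} we may take $M=X^\circ$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\T\in\Thick(R)$, and let $Q$ be a dominant deformation of $R_\p$. If $\T_Q$ contains a nonperfect complex, then by Lemma \ref{trunc} it contains a module of infinite projective dimension, and hence the residue field. So every $\T$ is admissible, and Theorem \ref{fixed} applies.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{locdom}]
By Takahashi's classification \cite{T23} (see also \cite{KaT}), the map $\T\mapsto\IPD(\T)$ is a bijection from $\Thick(R)$ to the set of specialization closed subsets of $\Sing R$. All $\T$ are admissible, as one sees by taking the completion of $R_\p$ itself for $Q$. So by Theorem \ref{fixed} we only have to check that $W=\IPD(\T)$ may replace $\IG(\T)$ in (C2).

Clearly $\IG(\T)\subseteq W$. Let $\q\in W\setminus\IG(\T)$. Since $R_\q$ is dominant, its residue field is built from modules of finite G-dimension, so $R_\q$ is Gorenstein. Then (C3) already says that $f(\p)\le f(\q)$ for all $\p\subseteq\q$.
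\end{proof}

\begin{rem}\label{old}
Over any ring, the category of perfect complexes is admissible and its set $\IG$ is empty. In this case Theorem \ref{fixed} is \cite[Theorem 1.2]{DT}. The category $\Db(R)$ is always admissible as well. For Cohen--Macaulay $R$ this gives \cite[Theorem 1.4]{DT}; for other rings, the case $\T=\Db(R)$ is the subject of \cite{T21}. For the rings in \cite[Theorem 1.5]{DT}, that theorem follows from Theorem \ref{main} and the description of $\Thick(R)$ in \cite{St}.
\end{rem}

\begin{proof}[\bf Proof of Theorem \ref{crit}]
Assume (2). Proposition \ref{det} shows that $\Phi$ is injective for $R$. Condition (2) passes to $R_\p$, because a big $R_\p$-module $L$ has $\depth L_\q=\infty$ whenever $\q\not\subseteq\p$. Hence (1) holds.

Assume (1). We begin with two observations on a localization of $R$, which we again denote by $(R,\m)$. Let $K$ be the Koszul complex on $e$ generators of $\m$. First, for $0\le s\le\depth R$, the module $P_s=(K[s-e])^\circ$ of Lemma \ref{trunc} has projective dimension $s$ and is locally free outside $\m$. Second, every resolving subcategory $\Y$ equals $\Psi\Phi(\Y)$, since the two have the same image under $\Phi$.

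Let $\Tor^R_{>0}(M,L)=0$. We show that $\delta_\p(M)\le\depth L_\p$. After localizing we may assume that $\p=\m$ and that $s=\delta_\m(M)$ is positive. Then $P_s\in\Psi\Phi(\res M)=\res M$, so $\Tor^R_{>0}(P_s,L)=0$. Lemma \ref{AB} gives $\depth L-s=\depth(P_s\lt_RL)\ge0$.

Conversely, let $\delta_\p(M)\le\depth L_\p$ for all $\p$, and suppose that $n=\sup(M\lt_RL)$ is finite and positive. Localizing at an associated prime of $\Tor_n^R(M,L)$, we may assume that $(R,\m)$ is local and $\depth(M\lt_RL)=-n$. Put $s=\max\{\delta_\m(M),0\}$ and $X=(K\otimes_RM)[-e]$. Then
$$
\sup X\le0,\qquad\delta_\m(X)=\delta_\m(M),\qquad\sup(X\lt_RL)=n.
$$
The triangle in Lemma \ref{trunc} shows that $\Tor^R_n(X^\circ,L)\ne0$.

On the other hand, $\depth(P_s\lt_RL)=\depth L-s\ge0$, and the modules $\Tor^R_{>0}(P_s,L)$ are supported at $\m$. They therefore vanish by (D2). Thus $L\in\Y^\top$ for $\Y=\res(P_s\oplus\syz^nM)$. We have $X^\circ\in\thick(R\oplus M)=\thick\Y$. Also $\delta_\m(X^\circ)\le s$, and $\delta_\p(X^\circ)\le0$ for $\p\ne\m$. So $X^\circ\in\Psi\Phi(\Y)=\Y$, which contradicts $\Tor^R_n(X^\circ,L)\ne0$.
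\end{proof}

\section{Some examples}\label{exa}

The examples in this section use Theorem \ref{three}, whose proof is independent of them. We start with a Gorenstein ring that is not a complete intersection.

\begin{ex}
Let $R$ be the quotient of a polynomial ring over a field by the five submaximal Pfaffians of a generic skew-symmetric $5\times5$ matrix. It is Gorenstein of codimension three, and its only singular point is the irrelevant ideal $\m$. By Theorem \ref{three}, $R_\m$ is dominant. Corollary \ref{locdom} shows that there are exactly two resolving subcategories for each grade consistent function. In particular, if $\pd N=\infty$, then $M\in\res N$ if and only if $\depth M_\p\ge\min\{\depth N_\p,\height\p\}$ for all $\p$.
\end{ex}

Grade consistent functions do not suffice once $R$ fails to be Cohen--Macaulay.

\begin{ex}\label{planes}
Let $R=k[[x,y,z,w]]/(xz,xw,yz,yw)$, with maximal ideal $\m$. It has dimension two and depth one, and $\Sing R=\{\m\}$. The defining ideal has a linear resolution, so products in Koszul homology vanish and $R$ is dominant by Proposition \ref{triv} and Lemma \ref{koszul} below.

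Condition (C1) says that $f$ vanishes on the minimal primes and takes values in $\{0,1\}$. Condition (C3) is then automatic. So for $W=\{\m\}$ every such $f$ occurs, whereas for $W=\emptyset$ only the order-preserving ones do. For instance, if $\p$ has height one, then $f=\phi(\res(R/\p))$ satisfies $f(\p)=1$ and $f(\m)=0$.
\end{ex}

The last example shows that the bound in Theorem \ref{three} cannot be raised.

\begin{ex}\label{sharp}
Over an artinian local ring the only consistent function is zero. Thus, in embedding dimension at most three, every resolving subcategory has the form $\T\cap\mod R$, and so is closed under cokernels of monomorphisms.

Jorgensen and \c{S}ega \cite{JS} construct an artinian local ring of embedding dimension four with modules $M,N$ such that $\Ext^{>n}(M,N)=0\ne\Ext^n(M,N)$ for some $n>0$. Then $\res(\syz^nM)$ does not contain $M$, although $\Phi(\res(\syz^nM))=\Phi(\res M)$. So $\Phi$ is not injective for this ring, and the ring is not virtually dominant.
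\end{ex}

\section{Rings of codepth at most three}\label{cod}

In this section $k$ is a field and $B$ is a finite-dimensional graded-commutative $k$-algebra with $B_0=k$ and $B_{<0}=0$. We put $\n=B_{>0}$ and regard $B$ as a DG algebra with zero differential. Let $\Db(B)$ be the derived category of DG modules with finite-dimensional homology. We call $B$ \emph{dominant} if $k\in\thick(B\oplus M)$ for every $M\in\Db(B)$ outside $\thick B$.

\begin{lem}\label{koszul}
Let $(R,\m,k)$ be a local ring of codepth at most three, and let $K$ be the Koszul complex on a minimal generating set of $\m$. If the graded algebra $\H(K)$ is dominant, then so is $R$.
\end{lem}

\begin{proof}
The DG algebras $K$ and $\H(K)$ are linked by a chain of quasi-isomorphisms; see \cite[1.2 and 1.7]{Av}. The resulting equivalence of derived categories matches $K$ with $\H(K)$, and $k$ with $k$. Let $M$ be an $R$-module of infinite projective dimension. Since $k\lt_K(K\otimes_RM)\cong k\lt_RM$ is unbounded, $K\otimes_RM$ is not in $\thick K$. Hence $k\in\thick(K\oplus(K\otimes_RM))$ in $\D(K)$. Restricting scalars to $R$ gives $k\in\thick(R\oplus M)$.
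\end{proof}

A DG $B$-module $F$ will be called \emph{graded-free} if its underlying graded module is $B\otimes_kU$ with each $U_i$ finite-dimensional. We do not require $U$ to be bounded on either side. Such an $F$ is \emph{minimal} if $\partial F\subseteq\n F$. We use three standard facts:
\begin{itemize}
\item a graded-free DG module is the direct sum of a minimal one and a contractible one;
\item it is semifree if $U_i=0$ for $i\ll0$;
\item every object of $\Db(B)$ has a minimal resolution of this last kind.
\end{itemize}
We write $F^{\le n}$ for the DG submodule $BU_{\le n}$, and put $F^{>n}=F/F^{\le n}$.

\begin{lem}\label{syz}
Let $F$ be minimal and graded-free, with $\H_i(F)=0$ for $i>n$. Then
$$
N^n(F)=\partial(F_{n+1})\oplus(F^{\le n})_{>n}
$$
is a DG submodule of $\n F$, and there is a quasi-isomorphism $\pi:F^{>n}[-1]\to N^n(F)$.
\end{lem}

\begin{proof}
The first assertion is clear. The DG submodule $G=\partial(F_{n+1})\oplus F_{>n}$ of $F$ is acyclic. The exact sequence $0\to N^n(F)\to G\to F^{>n}\to0$ splits as a sequence of graded modules, and we take its connecting morphism for $\pi$.
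\end{proof}

The next proposition strengthens, for graded algebras, the theorem on vanishing of Tor over trivial extensions in \cite{AINS1}. The case $A=k$ corresponds to Golod rings, whose dominance is proved in \cite{KM}.

\begin{prop}\label{triv}
If $B=A\ltimes W$, where $W\ne0$ and $A_{>0}W=0$, then $B$ is dominant.
\end{prop}

\begin{proof}
Let $F=B\otimes_kU$ be a minimal resolution of an object $M\notin\thick B$. Choose $n\ge\sup M$ with $U_n\ne0$. By Lemma \ref{syz}, $N=N^n(F)$ belongs to $\thick(B\oplus M)$.

Since $\n=A_{>0}\oplus W$ as ideals and $\n W=0$, we have $\n F=A_{>0}F\oplus WF$ as DG modules. Both $\partial$ and $\n$ annihilate $WF$. Take nonzero homogeneous elements $w\in W$ and $u\in U_n$. Then $wu$ spans a shift of $k$ that is a direct summand of $\n F$. As $wu\in N\subseteq\n F$, it is a direct summand of $N$.
\end{proof}

We turn to the algebras that come from Gorenstein rings.

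\begin{prop}\label{gor}
Let $B=k\oplus B_1\oplus B_2\oplus ks$, where $s$ has degree three and $\dim B_1=\dim B_2=r\ge2$. Assume that $B_1B_1=0$ and that the pairing $B_1\times B_2\to ks$ is perfect. Then $B$ is dominant.
\end{prop}

\begin{proof}
Suppose that $M\notin\thick B$ and that $\T=\thick(B\oplus M)$ does not contain $k$. Let $\C$ be the class of acyclic graded-free DG modules $F$ such that $F^{>n}\in\T$ for some $n$, equivalently for all $n$. This class is closed under shifts, mapping cones and direct summands. For $F\in\C$ put $\beta_i(F)=\dim\H_i(F/\n F)$.

The class $\C$ has a nonzero minimal member. Indeed, we may assume $M$ to be finite-dimensional. Let $P\to M$ be a minimal resolution, and let $M\to I$ be the $k$-dual of a minimal resolution of $\Hom_k(M,k)$. Since $\Hom_k(B,k)\cong B[-3]$, the DG module $I$ is graded-free and bounded above. The cone $F$ of $P\to I$ is acyclic, and $F^{>n}=P^{>n-1}[1]$ for $n\gg0$. So $F\in\C$, and its minimal part is nonzero because $P$ has infinite rank.

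\smallskip
\emph{Step 1. For $F\in\C$, the sequence $x_i=\beta_i(F)$ satisfies}
\begin{equation}\label{rec}
x_i+x_{i-5}=r(x_{i-2}+x_{i-3})\qquad\text{for all }i\in\Z.
\end{equation}
We may assume that $F=B\otimes_kU$ is minimal. With $V=B_1\oplus B_2$ we have $F=U\oplus VU\oplus sU$, as well as $\partial(VU)\subseteq sU$ and $\partial(sU)=0$.

We claim that $\partial(VU)=sU$. Otherwise choose $z\in sU$, say of degree $n$, outside $\partial(\n F)$. It is a cycle and hence a boundary, so it lies in $N=N^n(F)$. As $N\subseteq\n F$, we have $z\notin\partial(N_{n+1})$. Since $N$ vanishes in degrees below $n$, a linear form on $N_n/\partial(N_{n+1})$ sending $z$ to $1$ defines a morphism $N\to k[n]$, which is split by $z$. But $N\in\T$ by Lemma \ref{syz}, so $k\in\T$. This contradiction proves the claim.

Let $\bar\partial:U\to VU$ be the component of $\partial$ in $VU$. The sequence
\begin{equation}\label{lin}
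0\to U\xrightarrow{\bar\partial}VU\xrightarrow{\partial}sU\to0
\end{equation}
is a complex, and we check that it is exact. If $\bar\partial u=0$, then $\partial u=\partial y$ for some $y\in VU$. So $u-y$ is a boundary, hence lies in $\n F$, and $u=0$. If $y\in VU$ is a cycle, then it is a boundary, and comparing components in $VU$ gives $y\in\bar\partial U$. Counting dimensions in \eqref{lin} yields \eqref{rec}.

\smallskip
\emph{Step 2. A growth coefficient.}
Let $\SS$ be the set of sequences $(x_i)_{i\in\Z}$ of nonnegative integers satisfying \eqref{rec}. It is stable under shifting and reversing the index, and a member of $\SS$ is determined by any five consecutive terms. Put
$$
D(t)=1-rt^2-rt^3+t^5.
$$
As $D(0)>0>D(1)$, Descartes' rule of signs shows that $D$ has exactly one root $\tau$ in $(0,1]$. This root is simple, and $\tau<1$.

For $x\in\SS$, the product $D(t)\sum_{i\ge n}x_it^i$ is a Laurent polynomial. Its value $\rho(x)$ at $\tau$ does not depend on $n$. Let $x\ne0$. Then infinitely many $x_i$ with $i\ge0$ are nonzero, so $\sum_{i\ge0}x_it^i$ has radius of convergence at most one. By Pringsheim's theorem this radius is a pole of the sum, so it equals $\tau$. Consequently
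\begin{equation}\label{rho}
\rho(x)=\lim_{t\uparrow\tau}D(t)\sum_{i\ge n}x_it^i>0.
\end{equation}
In particular $\rho$ is additive and respects termwise inequalities. The shifted sequence $(x_{i-m})_i$ has coefficient $\tau^m\rho(x)$.

\smallskip
From now on we fix a nonzero minimal $F=B\otimes_kU$ in $\C$, and write $\beta_i=\beta_i(F)$.

\smallskip
\emph{Step 3. For infinitely many $m>0$ there is a morphism $f:F[m]\to F[-1]$ that is nonzero modulo $\n$.}
Let $N=N^0(F)$, $N''=N\cap sU$ and $N'=N/N''$. Both $N'$ and $N''$ are annihilated by $\partial$ and by $\n$. By \eqref{lin} their Hilbert series are
$$
N'(t)=\beta_1+r(\beta_0+\beta_{-1})t+r\beta_0t^2,\qquad N''(t)=\beta_{-3}+\beta_{-2}t+\beta_{-1}t^2+\beta_0t^3.
$$
Define $c(t)=\sum_jc_jt^j=N'(t)-tN''(t)$. Comparing coefficients with the help of \eqref{rec}, we find
$$
c(t)=D(t)\sum_{i\ge1}\beta_it^{i-1}.
$$
Hence $c(\tau)>0$.

It follows that $\sum_jc_j\beta_{j-m}>0$ for infinitely many $m>0$. For suppose that these sums are nonpositive for all $m\ge m_0$. Multiply them by $D(t)t^m$, sum over $m\ge m_0$, and let $t$ increase to $\tau$. We obtain $c(\tau)\,\rho((\beta_{-i})_i)\le0$, contrary to \eqref{rho}.

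Fix such an $m$ and put $E=F[m]$. Write $[E,Y]$ for the space of homotopy classes of morphisms from $E$ to $Y$. Since $E$ is graded-free, there is an exact sequence
$$
[E,N]\to[E,N']\to[E,N''[1]].
$$
Since $E$ is minimal, the last two terms are the spaces of graded linear maps from $E/\n E$ to $N'$ and to $N''[1]$. The difference of their dimensions is $\sum_jc_j\beta_{j-m}>0$. So there is a morphism $h:E\to N$ whose class in $[E,N']$ is nonzero.

As $N$ is bounded below, $h$ factors through the semifree DG module $E^{>j}$ for $j\ll0$. Therefore it lifts, up to homotopy, along the quasi-isomorphism $\pi:F^{>0}[-1]\to N$. The obstruction to lifting further along $F[-1]\to F^{>0}[-1]$ lies in $[E,F^{\le0}]$. This space is zero, because $E$ is acyclic and $F^{\le0}$ is the $k$-dual of a semifree DG module. We thus get $f:E\to F[-1]$ whose composite with $F[-1]\to N$ is homotopic to $h$. If $f$ were zero modulo $\n$, this composite would have image in $\n N\subseteq N''$, and the class of $h$ in $[E,N']$ would vanish. So $f$ is as required.

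\smallskip
\emph{Step 4. Conclusion.}
Take $m$ and $f$ as in Step 3. Let $a_i$ be the rank in degree $i$ of the reduction of $f$ modulo $\n$, and put $x_i=a_i+a_{i-1}$. The cone of $f$ belongs to $\C$, and
$$
\beta_i(\cone f)=\beta_{i+1}+\beta_{i-1-m}-x_i.
$$
By Step 1, $x$ is a nonzero member of $\SS$. The inequalities $x_i\le\beta_{i+1}+\beta_i$ for $0\le i\le4$ confine $x$ to a finite subset of $\SS\setminus\{0\}$ that does not depend on $m$. By \eqref{rho}, the number $\rho(x)$ is therefore bounded below by a positive constant independent of $m$. On the other hand, $x_i\le\beta_{i-m}+\beta_{i-1-m}$ for all $i$, so
$$
\rho(x)\le\tau^m(1+\tau)\rho(\beta).
$$
For large $m$ this is a contradiction.
\end{proof}

It remains to go through the possible Koszul homology algebras. They were determined by Weyman \cite{We} and by Avramov, Kustin and Miller \cite{AKM}; we use the table in \cite[1.3]{Av}.

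\begin{proof}[\bf Proof of Theorem \ref{three}]
Assume that $R$ is not a complete intersection, and let $H$ be its Koszul homology algebra. According to the table, $H\cong A\ltimes W$ with $A_{>0}W=0$, where $A$ is one of the following.
\begin{itemize}
\item An algebra of class $\mathbf S$, $\mathbf T$ or $\mathbf B$. Its Hilbert series is $1$, $1+3t+3t^2$ or $1+2t+3t^2+t^3$, respectively.
\item An algebra of class $\mathbf G(r)$ with $r\ge2$. This is an algebra as in Proposition \ref{gor}.
\item The algebra $(k\ltimes(k[1]^p\oplus k[2]^q))\otimes_k(k\ltimes k[1])$ of class $\mathbf H(p,q)$.
\end{itemize}
Class $\mathbf S$ occurs in codepth two, and the other classes occur in codepth three.

If $W\ne0$, then $R$ is dominant by Proposition \ref{triv} and Lemma \ref{koszul}. This covers the first three classes, since $H$ has Euler characteristic zero while these algebras $A$ have Euler characteristic one.

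Let $W=0$. In class $\mathbf G(r)$, the ring $R$ is dominant by Proposition \ref{gor} and Lemma \ref{koszul}. In class $\mathbf H(p,q)$ we have $\dim H_1=p+1$ and $\dim H_3=q$. By \cite[Corollary 3.3]{Av}, these equalities imply that $\widehat R\cong Q/(z)$ for a local ring $Q$ and a $Q$-regular element $z$ in the square of its maximal ideal. The ring $Q$ has codepth two and is not a complete intersection. It is thus of class $\mathbf S$, hence dominant, and (3) holds.

We have shown that one of (1), (2), (3) holds. In cases (2) and (3) the ring is virtually dominant, regular local rings being dominant. In the cases where we proved (1), the same argument applies to $\widehat R$, which has the same Koszul homology algebra; so $\widehat R$ is a dominant deformation of $R$. Finally, a Gorenstein ring that is not a complete intersection is of class $\mathbf G(r)$ by \cite[1.4.2]{Av}, and is therefore dominant.
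\end{proof}

\end{document}
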